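\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A quantitative law of inertia for Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel operators, the sign-function, positive and negative
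eigenvalues, Green equilibrium measure, the Efimov effect}
\subjclass[2020]{47B35, 47B06, 31A15}

\begin{abstract}
By a theorem of Yafaev, a self-adjoint Hankel operator and its sign-function
$s$ have the same indices of inertia. As a rule these indices are infinite,
and we find the rate at which the eigenvalues of each sign accumulate at
zero. If $s$ has compact support, the number of eigenvalues below $-\eps$,
divided by $|\ln\eps|$, asymptotically lies between the Green equilibrium
measures of the set where $s<0$ and of the complement of the set where $s>0$.
No regularity of $s$ is assumed. Both bounds are attained generically, which
gives a necessary and sufficient condition on the set $\{s\neq0\}$ for an
asymptotic formula to hold. We also treat unbounded supports, singular
measures, and kernels whose Laplace transforms have complex branch points.
\end{abstract}

\maketitle

\section{Introduction}

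{\bf 1.1.}
A real kernel $h$ determines a symmetric Hankel operator
\[
(Hf)(t)=\int_0^\infty h(t+t')f(t')\,dt'
\]
in $L^2(\R_+)$. D.~R.~Yafaev \cite{Y1} associated with $h$ a generalized
function $s$, the {\it sign-function}, such that
\begin{equation}\label{eq:hs}
h(t)=\int_{-\infty}^\infty e^{-te^{-x}}e^{-x}s(x)\,dx .
\end{equation}
The main theorem of \cite{Y1} is the law of inertia
\begin{equation}\label{eq:inertia}
N_\pm(H)=N_\pm(s),
\end{equation}
where $N_\pm$ are the numbers of positive and negative squares of the forms
$(Hf,f)$ and $\int s|u|^2dx$. It was later carried over to all kernels
$h\in C_0^\infty(\R_+)'$ in \cite{Y3}, and the numbers \eqref{eq:inertia} were
computed for finite rank and quasi-Carleman operators in \cite{Y2,Y3,Y4}.

If $s$ is a function and $\pm s>0$ on a set of positive measure, then
\eqref{eq:inertia} reads $\infty=\infty$. We replace this equality by an
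asymptotic formula. Let $n_\pm(\eps)$ be the total multiplicity of the spectrum
of $\pm H$ in $(\eps,\infty)$, so that $n_\pm(\eps)\to N_\pm(H)$ as $\eps\to0$.
The difficulty in finding $n_\pm(\eps)$ is that the eigenvalues are
exponentially small. On this scale the positive and negative parts of $s$
interact, and they cannot be studied separately.

\medskip

{\bf 1.2.}
Let $s$ be a real tempered distribution with support $E$. On the largest open
set where $s$ is a measure, we denote by $s_{\ac}$ the density of its
absolutely continuous part. Elsewhere we put $s_{\ac}=0$. Let $U$ be the
equilibrium potential of $E$ in the strip $\Pi=\{|\Im z|<\pi/2\}$. Thus $U$ is
bounded, harmonic in $\Pi\setminus E$, equal to $1$ on $E$ (up to a polar set)
and to $0$ on $\partial\Pi$. We write the Lebesgue decomposition of the
equilibrium measure as
\[
\omega:=-(4\pi)^{-1}\Delta U=\rho(x)\,dx+\omega_{\rm sing}
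\]
and split its mass into three parts:
\begin{equation}\label{eq:kappa}
\kappa_\pm=\int_{\pm s_{\ac}>0}\rho\,dx,\qquad
\kappa_0=\int_{s_{\ac}=0}\rho\,dx+\omega_{\rm sing}(E).
\end{equation}
We prove (Theorem~\ref{main}) that
\begin{equation}\label{eq:main}
\kappa_\pm\le\liminf_{\eps\to0}\frac{n_\pm(\eps)}{|\ln\eps|}
\le\limsup_{\eps\to0}\frac{n_\pm(\eps)}{|\ln\eps|}\le\kappa_\pm+\kappa_0 .
\end{equation}
The lower bound holds for every $s$. The upper bound holds whenever
$\pm s\le0$ outside a bounded interval, in particular for every $s$ with compact
support. Some condition at infinity is needed here (Example~\ref{tail}).

Usually $\kappa_0=0$. This is so, for instance, if $E$ is a finite union of
intervals and $s_{\ac}\ne0$ almost everywhere on $E$; the sign of $s$ may change
in an arbitrary measurable way. Then
\begin{equation}\label{eq:law}
n_\pm(\eps)=\kappa_\pm|\ln\eps|+o(|\ln\eps|).
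\end{equation}
The coefficient does not depend on the size of $s$. It does depend on the whole
support of $s$, including the part where $s$ has the opposite sign.

\medskip

{\bf 1.3.}
One would like \eqref{eq:law}, perhaps with another coefficient, to hold for
all integrable $s$ with compact support. This is false, and we determine
exactly how it fails. For {\it every} bounded set $A$ of positive measure and
a generic $s\in L^1$ with $\{s\ne0\}=A$, both outer inequalities in
\eqref{eq:main} are equalities (Theorem~\ref{sharp}). So the condition
$\kappa_0=0$, which involves only $A$, is necessary and sufficient for the
limits to exist for all such $s$.

Two further classes are covered by the same scheme. The first consists of
measures, possibly singular, with a power lower bound on their mass
(Theorem~\ref{singular}). The second consists of kernels whose Laplace
transforms have complex branch points, so that $s$ is no longer a distribution
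on $\R$. In this case $E$ is replaced by a system of cuts of minimal capacity,
and the non-real cuts give one half of their equilibrium mass to each sign
(Theorem~\ref{complex}).

As an application, we show that the Efimov-type effect found in \cite{Y1} for
perturbations of the Carleman operator obeys a logarithmic law with an explicit
coefficient, as the three-particle Efimov effect does \cite{So}.

We do not treat all the generalized functions $s$ allowed in \cite{Y1}. Also,
if $\kappa_\pm=\infty$ we obtain only that $n_\pm(\eps)/|\ln\eps|\to\infty$, and
if $N_\pm(H)<\infty$ our results add nothing to \eqref{eq:inertia}.

\medskip

{\bf 1.4.}
For $s\ge0$, exponential asymptotics of eigenvalues go back to H.~Widom
\cite{W1,W2}; see also \cite{FM} for the role of the Green capacity. For
indefinite operators, separate asymptotics of $n_+$ and $n_-$ were obtained by
A.~Pushnitski and D.~R.~Yafaev \cite{PY1,PY2} when the eigenvalues decay like a
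power. In the exponential case, the results known to us concern the singular
values, that is, the sum $n_++n_-$. They are usually stated, through the theorem
of \cite{AAK}, in terms of rational or meromorphic approximation. The general
upper estimate is due to O.~G.~Parfenov \cite{Pa}. The exact rate was found by
A.~A.~Gonchar and E.~A.~Rakhmanov \cite{GR} for functions with branch points
(see also \cite{BSY1,BSY2}), and by L.~Baratchart and M.~Yattselev \cite{BY} for
Cauchy transforms of measures with a power lower bound and an argument of
bounded variation. For a real measure, the last condition allows only finitely
many changes of sign. In the self-adjoint case, Theorems~\ref{complex} and
\ref{singular} divide these two rates between the positive and negative
spectra.

The closest work on separate asymptotics is that of A.~Pushnitski and
G.~Rozenblum \cite{PR} on Bargmann--Toeplitz operators whose symbols have well
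separated positive and negative parts. The way we deduce an upper bound for one
sign from a lower bound for the other (Proposition~\ref{scheme}) is an analogue
of an argument in \cite{PR}. Several other tools are also borrowed. The
correction of local trial functions by H\"ormander's $\bar\partial$-estimate is
the method of peak sections of complex geometry \cite{Ti}. The limit argument in
Lemma~\ref{density} comes from the theory of reflectionless functions
\cite{PoR}, and estimate \eqref{eq:harnack} is in the spirit of \cite{Be}.
Irregular $n$-th root behaviour is familiar for positive weights \cite{StT};
the lower limit in Theorem~\ref{sharp} is produced by cancellations instead.

\medskip

{\bf 1.5.}
Section~2 reduces the problem to a construction of trial functions, which is
carried out in Section~3. We prove \eqref{eq:main} in Section~4 and its
sharpness in Section~5. Complex singularities are studied in Section~6, and
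examples are collected in Section~7.

We write $z=x+iy$, $u^*(z)=\overline{u(\bar z)}$ and $L=|\ln\eps|$. The closed
$r$-neighbourhood in $\C$ of a set $K$ is denoted $K^r$, and $|A|$ is the
Lebesgue measure of $A\subset\R$. A set is {\it symmetric} if it is invariant
under complex conjugation. The abbreviation q.e.\ means ``outside a polar set''.

\section{The variational scheme}

{\bf 2.1.}
We recall the setting of \cite[Section~2 and subs.~3.4]{Y1}. The formula
\[
u(z)=e^{-z/2}\int_0^\infty e^{-te^{-z}}f(t)\,dt
\]
defines a unitary map $f\mapsto u$ of $L^2(\R_+)$ onto the Hardy space $\W$ of
the strip $\Pi$ with the norm
\[
\|u\|^2=\frac1{2\pi}\int_{-\infty}^\infty
\big(|u(x+i\pi/2)|^2+|u(x-i\pi/2)|^2\big)dx .
\]
Let $\mathcal Z\subset\W$ be the set of Fourier transforms of functions in
$C_0^\infty(\R)$. Regarding $s$ as a linear functional, we have
\begin{equation}\label{eq:form}
(Hf_1,f_2)=s(u_1u_2^*)=:s[u_1,u_2],\qquad u_1,u_2\in\mathcal Z .
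\end{equation}
We define $n_\pm(\eps)=n_\pm(\eps;s)$ as the supremum of the dimensions of
subspaces of $\mathcal Z$ on which $\pm s[u,u]>\eps\|u\|^2$ for $u\neq0$. For
bounded $H$ this is the counting function of subs.~1.1, but boundedness is not
required. Clearly $n_-(\eps;s)=n_+(\eps;-s)$.

We say that a closed symmetric set $K$, with $\sup_K|y|<\pi/2$, {\it carries}
$s$ if
\begin{equation}\label{eq:carrier}
|s(\varphi)|\le C_r\sup_{z\in K^r}e^{|z|}|\varphi(z)|
\end{equation}
for all small $r>0$ and all products $\varphi=u_1u_2^*$ of functions in
$\W_0:=\W\cap\mathcal S(\R)$. Only two kinds of functionals occur below. A
tempered distribution is carried by every closed subset of $\R$ containing its
support, by the Cauchy estimates for derivatives. A functional
\begin{equation}\label{eq:contour}
s(\varphi)=\frac1{2\pi i}\oint S(z)\varphi(z)\,dz,
\end{equation}
where $S=S^*$ is analytic in $\Pi$ outside a compact symmetric set $K$ and the
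cycle surrounds $K$, is carried by $K$. In both cases $\mathcal Z$ may be
replaced by $\W_0$ in the definition of $n_\pm$, because smooth truncations of
the Fourier transform converge both in $\W$ and in $\mathcal S$. If $K$ is
compact, the form \eqref{eq:form} is bounded and we may use all of $\W$.

\medskip

{\bf 2.2.}
We use standard facts of potential theory \cite{AG,ST}. The Green function of
$\Pi$ is $G(z,a)=-\ln|b_a(z)|$, where
\[
b_a(z)=\frac{\sinh((z-a)/2)}{\cosh((z-\bar a)/2)}
\]
is the Blaschke factor. For $K$ as above, let $U_K$ be the lower semicontinuous
regularization of the infimum of all nonnegative superharmonic functions in
$\Pi$ that are $\ge1$ on $K$. Then
\[
U_K(z)=2\int G(z,a)\,d\omega_K(a),
\]
where the measure $\omega_K$ is supported on $K$ and does not charge polar sets.
The function $g_K=1-U_K$ is subharmonic, $0\le g_K\le1$, $g_K=0$ q.e.\ on $K$,
and $\Delta g_K=4\pi\omega_K$. The definition gives the two-constants
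inequality: for a subharmonic function $v$,
\begin{equation}\label{eq:two}
v\le L\ \text{in }\Pi,\quad v\le0\ \text{on }K
\qquad\Longrightarrow\qquad v\le Lg_K .
\end{equation}
Outside $K$, the function $U_K$ is the harmonic measure of $K$; it is continuous
with respect to monotone limits of closed sets. For compact $K$, the number
$2\omega_K(K)$ is the Green capacity, which is continuous along decreasing
sequences of compact sets. Note that $g_\R=2|y|/\pi$ and
$\omega_\R=\pi^{-2}dx$.

The next lemma is classical.

\begin{lemma}\label{blaschke}
Let $K$ be compact and $\omega_0>\omega_K(K)$. There is $r>0$ such that for
every $\tau>0$ some finite Blaschke product $B$ satisfies
$\deg B\le2\omega_0\tau+C$ and $|B|\le e^{-\tau}$ on $K^r$.
\end{lemma}

\begin{proof}
Choose $r$ so that the mass of $\omega_{K^{2r}}$ is less than $\omega_0$. After
normalization this is a probability measure on $\partial K^{2r}$ whose Green
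potential on $K^r$ is a constant greater than $1/(2\omega_0)$. Approximate it
weakly by measures $d^{-1}\sum_{j=1}^d\delta_{a_j}$ with
$a_j\in\partial K^{2r}$. The potentials converge uniformly on $K^r$. Hence one of
the products $B_0=\prod b_{a_j}$ satisfies $|B_0|\le e^{-d/(2\omega_0)}$ on $K^r$,
and we take a suitable power of $B_0$.
\end{proof}

{\bf 2.3.}
All our estimates follow from the existence of subspaces of one special type.

\begin{definition}\label{adm}
Let $K$ carry $s$. A number $\gamma\ge0$ is {\it admissible} for $(s,K)$ if for
every $\alpha>0$ there is $r>0$ with the following property. For all large
$\tau$ there is a finite-dimensional subspace $\mathcal M\subset\W_0$,
$\dim\mathcal M\ge2\gamma\tau$, such that
\begin{equation}\label{eq:adm}
\|u\|^2\le e^{2\tau}s[u,u],\qquad
\sup_{K^r}|u|^2\le e^{2\alpha\tau}s[u,u],\qquad u\in\mathcal M .
\end{equation}
\end{definition}

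The number $0$ is always admissible.

\begin{proposition}\label{scheme}
If $\gamma$ is admissible for $(s,K)$, then $\liminf n_+(\eps)/L\ge\gamma$. If in
addition $K$ is compact, then
\[
\limsup_{\eps\to0}n_-(\eps)/L\le\omega_K(K)-\gamma .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:adm}, $n_+(e^{-2\tau}/2)\ge2\gamma\tau$. This gives the first
assertion.

Let $K$ be compact. Fix $\alpha>0$ and $\omega_0>\omega_K(K)$, and take $r$ small
enough for both Definition~\ref{adm} and Lemma~\ref{blaschke}. Let $B$ be the
product given by that lemma with $(1+2\alpha)\tau$ in place of $\tau$. Consider
$v=u+w$, where $u\in\mathcal M$ and $w\in B\W$, and put $a=s[u,u]^{1/2}$,
$b=e^{-\tau}\|v\|$. Since $\|w\|\le\|u\|+\|v\|\le e^\tau(a+b)$, we have
\[
\sup_{K^r}|u|\le e^{\alpha\tau}a,\qquad
\sup_{K^r}|w|\le Ce^{-(1+2\alpha)\tau}\|w\|\le Ce^{-2\alpha\tau}(a+b).
\]
Therefore \eqref{eq:carrier} implies that, for large $\tau$,
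\[
s[v,v]\ge a^2-Ce^{-\alpha\tau}(a+b)^2\ge a^2/2-b^2 .
\]
If $v=0$, this gives $a=0$ and hence $u=0$. So the sum $\mathcal M+B\W$ is direct,
and its codimension is $\deg B-\dim\mathcal M$. On this sum
$s[v,v]\ge-e^{-2\tau}\|v\|^2$. Thus
\[
n_-(e^{-2\tau})\le2\big((1+2\alpha)\omega_0-\gamma\big)\tau+C .
\]
It remains to let $\alpha\to0$ and $\omega_0\to\omega_K(K)$.
\end{proof}

\section{Construction of trial functions}

{\bf 3.1.}
We work near arcs of $K$ on which $s$ is a measure and from which $g_K$ grows at
the same rate on both sides. Real and non-real arcs are treated together.

\begin{assumption}\label{arcs}
The set $K$ carries $s$, and $\Gamma\subset K$ is a symmetric union of finitely
many disjoint compact analytic arcs. Each arc either lies in $\R$ or does not
meet $\R$. Moreover:

(a) In a symmetric neighbourhood $V\subset\Pi$ of $\Gamma$ there is an analytic
function $\zeta=\zeta^*$, univalent near each arc, such that $g_K=|\Im\zeta|$ in
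$V$ and $K\cap V=\{\Im\zeta=0\}$.

(b) There is a finite complex measure $\sigma$ on $\Gamma$, taking conjugate
values on conjugate sets, such that $s-\sigma$ is carried by the closure $K_0$ of
$K\setminus\Gamma$.

(c) For every compact $D\subset V$ and every $\beta>0$ there is a subharmonic
function $g_\beta:\Pi\to[0,1]$ such that $g_\beta\ge g_K-\beta$ on $D$ and
$g_\beta=0$ on $K^r$ for some $r>0$.
\end{assumption}

Let $\sigma'$ be the density of the absolutely continuous part of $\sigma$ with
respect to arc length.

\begin{theorem}\label{trial}
Under Assumption~\ref{arcs}, every $\gamma\geq 0$ such that
\[
\gamma<\omega_K\big(\{x\in\Gamma\cap\R:\sigma'(x)>0\}\big)
+\tfrac12\,\omega_K\big(\{z\in\Gamma\setminus\R:\sigma'(z)\ne0\}\big)
\]
is admissible for $(s,K)$.
\end{theorem}

The proof occupies the rest of this section. We write $g=g_K$ and
$\zeta=\xi+i\eta$, and use $\xi$ as the coordinate on the arcs. By (a),
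$d\omega_K=d\xi/2\pi$ on $\Gamma$. Constants will not depend on $\tau$ or on the
trial function.

\medskip

{\bf 3.2.}
Fix a small $\delta>0$. By the Lebesgue differentiation theorem and the Vitali
covering theorem, we can find finitely many disjoint compact subarcs
$\Gamma_j\subset\Gamma\cap\{y\ge0\}$ and numbers $w_j\ne0$ such that the intervals
$J_j=\zeta(\Gamma_j)$, of lengths $\ell_j$, satisfy
\begin{equation}\label{eq:vitali}
|\sigma-w_j\,d\xi|(J_j)\le\delta|w_j|\ell_j,\qquad
(1-10\delta)\sum_j\ell_j>2\pi\gamma,
\end{equation}
and $w_j>0$ whenever $\Gamma_j\subset\R$. We replace $\Gamma$ by the union of these
subarcs and their conjugates. Assumption~\ref{arcs} remains valid.

Consider one subarc and omit the index $j$. Let $J''\subset J'\subset J$ be
concentric closed intervals of lengths $(1-2\delta)\ell$, $(1-\delta)\ell$ and
$\ell$. Put
\[
Q=J\times[-2d,2d],\qquad Q'=J'\times[-d,d].
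\]
Here $d\in(0,\delta/2)$ is so small that the preimages of the rectangles $Q$ near
the different arcs of $\Gamma$ are disjoint compact subsets of $V$. Let $D$ be the
union of these preimages and $D'$ the corresponding union for $Q'$. Choose a
smooth function $\chi$ supported inside $Q$, with $0\le\chi\le1$ and $\chi=1$ near
$Q'$. Set
\[
\psi(\zeta)=\sqrt{\tau/\pi}\int_{J''}e^{-\tau(\zeta-t)^2}dt,\qquad
p(\zeta)=\sum_{|k|\le N}c_ke^{2\pi ik\zeta/\ell},
\]
where $N=\lfloor(1-2\delta)\tau\ell/2\pi\rfloor$, and let $|p|_J$ be the norm of $p$
in $L^2(J)$. Since $\eta^2\le\delta|\eta|$ on $Q$, for large $\tau$ we have
\begin{equation}\label{eq:gauss}
|\psi(\zeta)p(\zeta)|\le C\tau
\exp\big(\tau(1-\delta)|\eta|-\tau\dist(\xi,J'')^2\big)|p|_J,\qquad\zeta\in Q .
\end{equation}

On $J$ we have $0\le\chi\psi\le1$, and $\chi\psi\to1$ inside $J''$ as
$\tau\to\infty$. By \eqref{eq:vitali}, the measure
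$\nu=\chi^2\psi^2\sigma-w\,d\xi$ on $J$ therefore has total variation at most
$4\delta|w|\ell$ for large $\tau$. The trace of the form $\int|p|^2d|\nu|$ with
respect to $|p|_J^2$ equals $(2N+1)|\nu|(J)/\ell$. So at most $8\delta(2N+1)$ of
its eigenvalues exceed $|w|/2$. We obtain a space $\mathcal P$ of trigonometric
polynomials such that $\dim\mathcal P\ge(1-10\delta)\tau\ell/\pi-1$ and
\begin{equation}\label{eq:szego}
\Big|\int_J\chi^2\psi^2|p|^2d\sigma-w|p|_J^2\Big|\le\tfrac12|w|\,|p|_J^2,
\qquad p\in\mathcal P .
\end{equation}

Now let $\mathbf p=(p_j)\in\bigoplus_j\mathcal P_j$ and
$|\mathbf p|^2=\sum_j|p_j|_{J_j}^2$. By \eqref{eq:vitali}, this direct sum has
dimension at least $2\gamma\tau$ for large $\tau$. Define a smooth function $u_0$,
supported in $D$ and linear in $\mathbf p$, as follows. Near $\Gamma_j$ it equals
$(\chi_j\psi_jp_j)\circ\zeta$. Near the conjugate of a non-real arc $\Gamma_j$ it
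is given by the same expression multiplied by $w_j/|w_j|$. A conjugate pair of
arcs then contributes
\[
2\Re\Big(\frac{\bar w_j}{|w_j|}\int_{J_j}\chi_j^2\psi_j^2|p_j|^2d\sigma\Big)
\]
to $\int u_0u_0^*\,d\sigma$. Thus \eqref{eq:szego} shows that
\begin{equation}\label{eq:positive}
\int_\Gamma u_0u_0^*\,d\sigma\ge c_0|\mathbf p|^2,\qquad c_0>0 .
\end{equation}
On $Q\setminus Q'$ either $|\eta|\ge d$ or $\dist(\xi,J'')\ge\delta\ell/2$. Hence
\eqref{eq:gauss} gives, with some $c>0$,
\begin{equation}\label{eq:u0}
\begin{gathered}
|u_0|\le C\tau e^{\tau g}|\mathbf p|,\qquad
|\bar\partial u_0|\le Ce^{\tau(g-c)}|\mathbf p|\quad\text{on }D,\\
|u_0|\le Ce^{\tau(g-c)}|\mathbf p|\quad\text{on }D\setminus D' .
\end{gathered}
\end{equation}

\medskip

{\bf 3.3.}
We next correct $u_0$ to an analytic function. Given $\alpha>0$, fix
$0<\beta<\min(\alpha,c/4)$ and take $g_\beta$ from (c). Since $K\cap D=\Gamma$ and
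$D'$ lies in the interior of $D$, we can choose a small $r$ such that
\begin{equation}\label{eq:r}
g_\beta=0\ \text{on }K^{2r},\qquad g\le\beta\ \text{on }D\cap K^{2r},\qquad
K_0^r\cap D'=\varnothing .
\end{equation}
Take $q$ so large that $l(z)=1+\beta+q(|y|-\pi/2)$ is negative on $K^{2r}$. Put
$\tilde g=\max(g_\beta,l)$ in $\Pi$ and $\tilde g=l$ outside $\Pi$. This function
is subharmonic in $\C$, because it equals $l$ near $\partial\Pi$.

By H\"ormander's theorem \cite[Theorem~4.4.2]{Ho}, the equation
$\bar\partial v=e^{z^2}\bar\partial u_0$ has a solution satisfying the first of
the inequalities
\[
\int_\C\frac{|v|^2e^{-2\tau\tilde g}}{(1+|z|^2)^2}\,dxdy
\le\int_\C|e^{z^2}\bar\partial u_0|^2e^{-2\tau\tilde g}\,dxdy
\le Ce^{2(\beta-c)\tau}|\mathbf p|^2 .
\]
The second one follows from \eqref{eq:u0} and (c). We take the solution of
minimal norm, which is linear in $\mathbf p$. The function
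\[
u=u_0-e^{-z^2}v
\]
is entire. For a disc $\Delta$ of fixed radius centred at $z$, the
Cauchy--Pompeiu formula gives
\[
|v(z)|\le C\big(\|v\|_{L^2(\Delta)}+\sup_\Delta|\bar\partial v|\big).
\]
For $z\in K^r$ we use the radius $r$, so that $\tilde g=0$ on $\Delta$. For
$|y|\le\pi/2$ we use the radius $\beta/q$, so that $\tilde g\le1+2\beta$ on
$\Delta$. In view of \eqref{eq:u0} and \eqref{eq:r}, this yields
\begin{align}
|u-u_0|&\le Ce^{-|z|}e^{(\beta-c)\tau}|\mathbf p|,\qquad z\in K^r,
\label{eq:near}\\
|u-u_0|&\le Ce^{-|z|}e^{(1+3\beta-c)\tau}|\mathbf p|,\qquad|y|\le\pi/2 .
\label{eq:far}
\end{align}
In particular $u\in\W_0$. Since $u_0=0$ on $\partial\Pi$, we find that
\begin{equation}\label{eq:size}
\|u\|\le Ce^{(1-\beta)\tau}|\mathbf p|,\qquad
\sup_{K^r}|u|\le C\tau e^{\beta\tau}|\mathbf p| .
\end{equation}

On $K_0^r$, relations \eqref{eq:u0}--\eqref{eq:near} give
$|u|\le Ce^{-|z|}e^{(\beta-c)\tau}|\mathbf p|$. Hence
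$(s-\sigma)(uu^*)=o(1)|\mathbf p|^2$ by (b). On $\Gamma$ we have $g=0$, and so
$|uu^*-u_0u_0^*|\le C\tau e^{(\beta-c)\tau}|\mathbf p|^2$. Together with
\eqref{eq:positive}, this shows that
\[
s[u,u]\ge c_0|\mathbf p|^2/2
\]
for large $\tau$. Thus the map $\mathbf p\mapsto u$ is injective, and by
\eqref{eq:size} its range satisfies \eqref{eq:adm}. Theorem~\ref{trial} is
proved. \qed

\section{Sign-functions on the real line}

In this section and the next one, $E\subset\R$ is closed, $g=g_E$,
$\omega=\omega_E$, and $\rho$ is the density of the absolutely continuous part of
$\omega$.

\medskip

{\bf 4.1.}
The set $E$ need not contain intervals, so we approximate it by the sets
\[
E_m=\{x\in\R:\dist(x,E)\le1/m\ \text{ or }\ |x|\ge m\}.
\]
Each $E_m$ is a finite union of nondegenerate intervals. The function
$g_m=g_{E_m}$ is even in $y$ and tends to zero uniformly as $\dist(z,E_m)\to0$.
By reflection, its restriction to $\{y>0\}$ extends harmonically across the
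interior of $E_m$. There $\omega_{E_m}$ has the density
$\rho_m=(2\pi)^{-1}\partial_yg_m(x+i0)$. Since $g_m\ge g_\R$, we have
$\rho_m\ge\pi^{-2}$.

\begin{lemma}\label{density}
For almost all $x\in E$, the numbers $\rho_m(x)$ increase to $\rho(x)$, and
\begin{equation}\label{eq:local}
g(x+z)\le2\pi\rho(x)|\Im z|+o(|z|),\qquad z\to0 .
\end{equation}
\end{lemma}

\begin{proof}
In the half-strip $0<y<\pi/2$ consider the analytic function
\[
F(z)=\frac{\partial_yg+i\partial_xg}{2\pi}
=\frac i\pi\int\frac{d\omega(a)}{\sinh(z-a)} .
\]
We have $\Re F\ge0$. By Fatou's theorem, $F$ has finite nontangential limits
$F(x)$ almost everywhere, and $\Re F(x)=\rho(x)$. Define $F_m$ in the same way
for $E_m$; then $F_m=\rho_m$ on $E$.

The functions $g_m$ increase to $g$ in the half-strip. Hence $\rho_m$ increases
on $E$, and $F_m\to F$ in the half-strip. The functions $(1+F_m)^{-1}$ are bounded
by $1$, so their boundary values converge weak$^*$ in $L^\infty(\R)$ to those of
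$(1+F)^{-1}$. On $E$ they also converge pointwise. It follows that
$F(x)=\lim\rho_m(x)$ almost everywhere on $E$. In particular $F(x)$ is real, and
so it equals $\rho(x)$.

By monotone convergence, $g(x+iy)\to g(x)$ as $y\to0$, and $g(x)=0$ for almost
all $x\in E$. Integrating the gradient of $g$, we get \eqref{eq:local} in every
angle $|\Im z|\ge\theta|\Re z|$, $\theta>0$. Outside this angle, the monotonicity
of $g$ in $|y|$ gives $g(x+z)\le2\pi\rho(x)\theta|z|+o(|z|)$. Since $\theta$ is
arbitrary, \eqref{eq:local} follows.
\end{proof}

{\bf 4.2.}
We can now prove \eqref{eq:main}. It is convenient to allow $E$ to be larger than
the support of $s$.

\begin{theorem}\label{main}
Let $s$ be a real tempered distribution supported in a closed set $E$, and let
$\kappa_\pm$, $\kappa_0$ be given by \eqref{eq:kappa}. Then
\[
\liminf_{\eps\to0}\frac{n_\pm(\eps)}{|\ln\eps|}\ge\kappa_\pm
\ge\pi^{-2}\big|\{\pm s_{\ac}>0\}\big| .
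\]
If, for one of the signs, $\pm s\le0$ outside a bounded interval, then for this
sign
\[
\limsup_{\eps\to0}\frac{n_\pm(\eps)}{|\ln\eps|}\le\kappa_\pm+\kappa_0 .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{density} shows that $\rho\ge\pi^{-2}$ almost everywhere on $E$. Since
$s$ can be replaced by $-s$, it suffices to estimate $n_+$ from below and $n_-$
from above.

Let $0\le\gamma<\kappa_+$ and $A_+=\{x\in E:s_{\ac}(x)>0\}$. By
Lemma~\ref{density}, $\int_{A_+}\rho_m\,dx>\gamma$ for some $m$. Choose a finite
union $\Gamma$ of disjoint compact intervals such that
$\int_{A_+\cap\Gamma}\rho_m\,dx>\gamma$, the set $\Gamma$ lies in the interior of
$E_m$, and $s$ is a measure near $\Gamma$. Then Assumption~\ref{arcs} holds with
$K=E_m$. Indeed, for $\zeta$ we take a primitive of $2\pi F_m$ that is real on
$\Gamma$, for $\sigma$ the restriction of $s$ to $\Gamma$, and
$g_\beta=\max(g_m-\beta,0)$. By Theorem~\ref{trial}, $\gamma$ is admissible for
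$(s,E_m)$, and hence for $(s,E)$. Proposition~\ref{scheme} gives the lower bound.
For compact $E$ it also gives the upper bound, because
$\omega(E)-\kappa_+=\kappa_-+\kappa_0$.

Now let $E$ be unbounded and $s\ge0$ outside a bounded interval. For large
integers $R$, let $s_R$ be obtained from $s$ by removing its part on
$\{|x|>R\}$. Let $g^{(R)}$ and $\omega^{(R)}$ correspond to the set $E\cap[-R,R]$.
Let $Z$ be the union of $E\setminus A_+$ and a Lebesgue null set carrying the
singular parts of $\omega$ and of all $\omega^{(R)}$. Then
$\omega(Z)=\kappa_-+\kappa_0$, and we may assume that this number is finite. Since
$s\ge s_R$, the compact case shows that
\[
\limsup_{\eps\to0}n_-(\eps;s)/L\le\limsup_{\eps\to0}n_-(\eps;s_R)/L
\le\omega^{(R)}(Z).
\]
It remains to check that $\limsup_{R\to\infty}\omega^{(R)}(Z)\le\omega(Z)$.

Fix $d\in(0,1)$. We claim that
\begin{equation}\label{eq:harnack}
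g^{(R)}\le\pi d^{-1}g\qquad\text{for }|x|<R-d,\ |y|<d .
\end{equation}
For real $a$ with $|a|<R-d$, consider in the disc $|z-a|<d$ the function
\[
g^{(R)}(z)-\pi d^{-1}g(z)-d^{-2}\big((x-a)^2-y^2\big).
\]
It is bounded, harmonic outside $E$, and has nonpositive upper limits q.e.\ on
$E$. Since $g\ge2|y|/\pi$, on the circle it does not exceed
$2y^2/d^2-2|y|/d\le0$. By the maximum principle it is nonpositive. Taking $x=a$,
we get \eqref{eq:harnack} for $y\ne0$, and then for $y=0$ by passing to the limit.

We use the theorem of de la Vall\'ee Poussin \cite[Theorem~IV.4.5]{ST}: if
$v_1\le v_2$ are bounded subharmonic functions, then $\Delta v_1\le\Delta v_2$ on
the set $\{v_1=v_2\}$. Applied to $g\le g^{(R)}$ and to \eqref{eq:harnack}, it
gives
\[
\omega\le\omega^{(R)}\ \text{ on }[-R,R],\qquad
\omega^{(R)}\le\pi d^{-1}\omega\ \text{ on }(-R+d,R-d).
\]
Since $g^{(R)}\to g$ off the real axis, $\omega^{(R)}\to\omega$ as distributions.
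By the first inequality, the convergence holds in total variation on bounded
sets. Finally, an interval of length $d$ has $\omega^{(R)}$-measure at most
$(2\ln\coth(d/2))^{-1}$, because $2\int G\,d\omega^{(R)}\le1$. Thus, for every $T$,
\[
\limsup_{R\to\infty}\omega^{(R)}(Z)\le\omega(Z)
+\pi d^{-1}\omega(Z\setminus[-T,T])+\big(\ln\coth(d/2)\big)^{-1}.
\]
We let $T\to\infty$ and then $d\to0$.
\end{proof}

If $E$ is a locally finite union of intervals, then $\omega$ has a density inside
them and has no atoms, so that $\omega_{\rm sing}=0$. This gives

\begin{corollary}\label{weyl}
Let $E=\supp s$ be a locally finite union of intervals, let $s_{\ac}\ne0$ almost
everywhere on $E$, and let $\pm s\le0$ outside a bounded interval. Then
\eqref{eq:law} holds. If $H$ is bounded and $\kappa_\pm>0$, then the positive
eigenvalues $\lambda_1^\pm\ge\lambda_2^\pm\ge\cdots$ of $\pm H$ satisfy
$\ln\lambda_n^\pm=-n/\kappa_\pm+o(n)$.
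\end{corollary}

\begin{example}\label{tail}
Let $s(x)=\sum_{j\in\mathbb Z}\delta(x-j)-e^{-|x|}$. Here $E=\R$ and
$\kappa_+=\kappa_0=0$. The sum defines a bounded, nonzero, nonnegative operator in
$\W$ commuting with the unit shift, so this operator is not compact. The term
$e^{-|x|}$ defines a compact operator. Hence $n_+(\eps)=\infty$ for small $\eps$,
and the condition at infinity in Theorem~\ref{main} cannot be omitted.
\end{example}

{\bf 4.3.}
For singular measures we use different trial functions. Let $E$ be compact and
nonpolar. Let $x_1,\dots,x_n\in E$ be Fekete points, that is, points maximizing
$\prod_{j<k}|b_{x_k}(x_j)|$. Put $B_j=\prod_{k\ne j}b_{x_k}$ and
$l_j=B_j/B_j(x_j)$. The maximum of $|B_j|$ on $E$ is attained at $x_j$, and
$\int\ln|B_j|\,d\omega\ge-n/2$. Hence
\begin{equation}\label{eq:fek0}
\sum_{k\ne j}G(x_j,x_k)=-\ln|B_j(x_j)|\le\frac n{2\omega(E)} .
\end{equation}
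By \eqref{eq:two}, it follows that
\begin{equation}\label{eq:fekete}
l_j(x_k)=\delta_{jk},\qquad|l_j(z)|\le\exp\Big(\frac{ng(z)}{2\omega(E)}\Big).
\end{equation}
By \eqref{eq:fek0}, every weak limit of $n^{-1}\sum\delta_{x_j}$ has Green energy at
most $1/(2\omega(E))$. So it coincides with the unique minimizer
$\omega/\omega(E)$.

\begin{theorem}\label{singular}
Let $s$ be a real measure whose support $E$ is compact and regular, that is, $g=0$
everywhere on $E$. Suppose that $|s|([x-t,x+t])\ge ct^q$ for some $c,q>0$ and all
$x\in E$, $t\in(0,1)$. Let $E_\pm$ be the supports of the positive and negative
parts of $s$. Then
\[
\omega(E\setminus E_\mp)\le\liminf_{\eps\to0}\frac{n_\pm(\eps)}{|\ln\eps|}
\le\limsup_{\eps\to0}\frac{n_\pm(\eps)}{|\ln\eps|}\le\omega(E_\pm).
\]
In particular, the limits exist if $\omega(E_+\cap E_-)=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{scheme}, it suffices to show that every
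$\gamma\in[0,\omega(E\setminus E_-))$ is admissible for $(s,E)$. Choose $\delta>0$
so that the open set $X=\{x:\dist(x,E_-)>\delta\}$ satisfies
$(1-\delta)\omega(X)>\gamma$. Let $n=\lfloor2(1-\delta)\omega(E)\tau\rfloor$. For
large $\tau$, the functions
\[
u(z)=\sum_{x_j\in X}c_jl_j(z)e^{-\delta\tau(z-x_j)^2/4}
\]
form a subspace of $\W_0$ of dimension at least $2\gamma\tau$. Let $\max|c_j|=1$.
Since $\pi^2/16<2/3$, estimate \eqref{eq:fekete} gives
\[
\|u\|\le Cne^{(1-\delta/3)\tau},\qquad
|u|\le ne^{-\delta^3\tau/4}\ \text{ on }E_- .
\]
The function $g$ is upper semicontinuous and vanishes on $E$. So for every
$\beta>0$ there is $r>0$ such that $|u|\le e^{\beta\tau}$ on $E^{2r}$ for large
$\tau$. Then $|u'|\le Ce^{\beta\tau}$ on $E^r$. Hence $|u|\ge1/2$ on an interval of
length $c_1e^{-\beta\tau}$ centred at a point $x_j\in X$ where $|c_j|=1$. This
interval does not meet $E_-$, and therefore
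\[
s[u,u]\ge c_2e^{-q\beta\tau}-Cn^2e^{-\delta^3\tau/2}.
\]
For sufficiently small $\beta$, these estimates imply \eqref{eq:adm}.
\end{proof}

\section{Sharpness of the bounds}

Let $A\subset\R$ be a bounded set of positive measure, and let $E$ be the support
of the Lebesgue measure restricted to $A$. Denote by $\mathcal X_A$ the set of
real functions in $L^1(A)$, extended by zero, that are nonzero almost everywhere
on $A$. It is a dense $G_\delta$ subset of the real space $L^1(A)$, and hence a
Baire space. All its elements have support $E$. The functionals $\kappa_\pm(s)$
are continuous on $\mathcal X_A$, and $\kappa_0=\omega(E)-\int_A\rho\,dx$ is
constant.

\medskip

{\bf 5.1.}
We first show that, on any given small scale $\eps$, a small perturbation of $s$
removes almost all eigenvalues not guaranteed by the lower bound. Norms of
measures are total variation norms.

\begin{lemma}\label{few}
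Let $s\in\mathcal X_A$ and $\delta\in(0,1)$. For every sufficiently small $\eps$
there is a real measure $\sigma$ on $E$ such that $\|\sigma-s\|\le\delta$ and
$n_\pm(\eps;\sigma)\le(\kappa_\pm(s)+\delta)L$ for both signs.
\end{lemma}

\begin{proof}
Let $\W^1$ be the Hardy space $H^1$ of $\Pi$, with the norm
$\|\varphi\|_1=(2\pi)^{-1}\int_{\partial\Pi}|\varphi|\,dx$. Then
$\|uu^*\|_1\le\|u\|^2$. Put
\[
\mathcal B_L=\{\varphi\in\W^1:\ \max_E|\varphi|\le1,\ \eps\|\varphi\|_1\le1\}.
\]
For $\varphi\in\mathcal B_L$, let $P$ be the Poisson integral of the boundary values
of $\eps|\varphi|$. Then $\eps|\varphi|\le P$ in $\Pi$, and $P$ is bounded on $E^1$
by a constant depending only on $E$. Applying \eqref{eq:two} to $\ln|\varphi|-P$, we
get
\begin{equation}\label{eq:BL}
|\varphi|\le C_0e^{Lg}\quad\text{on }E^1,\qquad\varphi\in\mathcal B_L .
\end{equation}

We construct a quadrature formula for this class. Let $Y\subset E$ be a compact
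set on which $\rho\le\rho_0$ and \eqref{eq:local} holds uniformly. Fix
$\theta\in(0,1/\rho_0)$ and an integer $N$. If $\psi$ is entire and
$|\psi(z)|\le C_0e^{2\pi\rho_0|y|}$, then
\begin{equation}\label{eq:quad}
\Big|\int_0^{N\theta}\psi(x)\,dx-\theta\sum_{j=0}^{N-1}\psi(j\theta)\Big|\le C_1,
\end{equation}
where $C_1$ does not depend on $\psi$ or $N$. Indeed, the Fourier transform of
$\psi$ is supported in $[-2\pi\rho_0,2\pi\rho_0]$. Near this interval the function
$(i\xi)^{-1}-\theta(e^{i\theta\xi}-1)^{-1}$ is smooth, so it agrees there with a
function in $C_0^\infty(\R)$. The corresponding Fourier multiplier $T$ is bounded
in $L^\infty$, and the difference in \eqref{eq:quad} equals
$(T\psi)(N\theta)-(T\psi)(0)$.

Partition $\R$ into intervals $I=[a,a+N\theta/L)$ and keep those that meet $Y$.
Their union $Y_L$ satisfies $|Y_L\setminus Y|\to0$ as $L\to\infty$. In each of
them place the mass $\theta/L$ at the points $a+j\theta/L$, $0\le j<N$. The
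resulting measure $\nu_Y$ has $(|Y|/\theta+o(1))L$ atoms.

By \eqref{eq:local} and \eqref{eq:BL}, every sequence of functions
$\varphi(a+z/L)$, with $L\to\infty$, $\varphi\in\mathcal B_L$ and $a$ as above, has a
subsequence converging locally uniformly to a function $\psi$ of the type just
considered. So, for large $L$, on each retained interval $I$ we have
$|\varphi|\le2C_0$, and the quadrature error on $I$ is at most
$2C_1/L=2C_1|I|/(N\theta)$. Therefore
\begin{equation}\label{eq:quad2}
\limsup_{L\to\infty}\sup_{\varphi\in\mathcal B_L}
\Big|\int_Y\varphi\,dx-\nu_Y(\varphi)\Big|\le\frac{2C_1|Y|}{N\theta}.
\end{equation}

By Lemma~\ref{density} and Egorov's theorem, $s$ is within $\delta/2$ in $L^1$ of a
finite sum $\sum c_k\mathbf 1_{Y_k}$, where the $Y_k$ are disjoint sets of the above
type and $c_ks>0$ on $Y_k$. We can make the oscillation of $\rho$ on each $Y_k$ so
small that the numbers $\theta_k$ may be chosen with
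$\sum_{\pm c_k>0}|Y_k|/\theta_k<\kappa_\pm+\delta$. Take $N$ large and put
$\nu=\sum c_k\nu_{Y_k}$. For large $L$ this measure has at most
$(\kappa_\pm+\delta)L$ atoms of sign $\pm$, and by \eqref{eq:quad2}
\[
|s(\varphi)-\nu(\varphi)|\le\delta\max\big\{\max_E|\varphi|,\ \eps\|\varphi\|_1\big\},
\qquad\varphi\in\W^1 .
\]
Apply the Hahn--Banach theorem in $C(E)\oplus\W^1$. It gives a complex measure
$\mu$ on $E$ such that $\|\mu\|\le\delta$ and
$|(s-\mu-\nu)(\varphi)|\le\eps\|\varphi\|_1$. Set $\sigma=s-\Re\mu$. Taking real parts
for $\varphi=uu^*$, we get $|\sigma[u,u]-\nu[u,u]|\le\eps\|u\|^2$. Hence
$\pm\sigma[u,u]\le\eps\|u\|^2$ whenever $u$ vanishes at the atoms of $\nu$ of sign
$\pm$.
\end{proof}

A small perturbation can also create the largest possible number of eigenvalues.

\begin{lemma}\label{many}
Let $0<\delta<\omega(E)$. For every sufficiently small $\eps$ there is a positive
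measure $\nu$ on $E$ such that $\|\nu\|=\delta$ and
$n_+(3\eps;\nu)\ge(\omega(E)-\delta)L$.
\end{lemma}

\begin{proof}
Take $n=\lceil(\omega(E)-\delta)L\rceil$ Fekete points $x_j$ and give each of them
the mass $\delta/n$. For $u=\sum c_jl_j(z)/\cosh((z-x_j)/2)$, relations
\eqref{eq:fekete} yield
\[
\nu[u,u]=\delta n^{-1}\sum|c_j|^2,\qquad
\|u\|^2\le Cne^{n/\omega(E)}\sum|c_j|^2 .
\]
It remains to note that $\eps n^2e^{n/\omega(E)}\to0$.
\end{proof}

{\bf 5.2.}
A category argument combines these perturbations on infinitely many scales.

\begin{theorem}\label{sharp}
For all $s$ in a dense $G_\delta$ subset of $\mathcal X_A$ and for both signs,
\[
\liminf_{\eps\to0}\frac{n_\pm(\eps)}{|\ln\eps|}=\kappa_\pm,\qquad
\limsup_{\eps\to0}\frac{n_\pm(\eps)}{|\ln\eps|}=\kappa_\pm+\kappa_0 .
\]
\end{theorem}

\begin{proof}
By symmetry, we need only consider $n_+$. Let $\mathcal O_k$ be the set of
$s\in\mathcal X_A$ such that $n_+(\eps;s)<(\kappa_+(s)+1/k)L$ for some $\eps<1/k$.
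Define $\mathcal O_k'$ similarly by the inequality
$n_+(\eps;s)>(\kappa_+(s)+\kappa_0-1/k)L$. In view of Theorem~\ref{main} and Baire's
theorem, it suffices to show that these sets have dense interiors.

Fix $s\in\mathcal X_A$, a small $\delta$ and then a small $\eps$. Take $\sigma$ and
$\nu$ from Lemmas~\ref{few} and \ref{many}. A real measure on $E$ is a weak limit
of functions in $L^1(A)$ with no larger norm. The unit ball of $\W$ is precompact
in $C(E)$, so this convergence implies the norm convergence of the corresponding
forms. Hence within the distance $3\delta$ from $s$ there are two nonempty open
subsets of $\mathcal X_A$ whose elements $s'$ have forms $\eps$-close in norm to
those of $\sigma$ and of $\sigma+\nu$, respectively. In the first case
\[
n_+(2\eps;s')\le n_+(\eps;\sigma)\le(\kappa_+(s)+\delta)L .
\]
In the second case, by the Weyl inequality,
\begin{align*}
n_+(\eps;s')\ge n_+(2\eps;\sigma+\nu)
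&\ge n_+(3\eps;\nu)-n_-(\eps;\sigma)\\
&\ge(\kappa_+(s)+\kappa_0-2\delta)L .
\end{align*}
Since $\kappa_+$ is continuous, these open sets lie in $\mathcal O_k$ and
$\mathcal O_k'$ when $\delta$ and $\eps$ are small enough.
\end{proof}

\begin{corollary}
The limits of $n_\pm(\eps)/|\ln\eps|$ exist for all $s\in\mathcal X_A$ if and only if
$\omega$ is absolutely continuous and $|E\setminus A|=0$. In this case they equal
$\kappa_\pm$.
\end{corollary}

Indeed, since $\rho>0$ almost everywhere on $E$, this condition means that
$\kappa_0=0$.

\section{Complex singularities}

{\bf 6.1.}
Let $h$ be real. We now assume that the function
\[
\hat h(\lambda)=\int_0^\infty h(t)e^{\lambda t}dt,\qquad\Re\lambda<0,
\]
extends analytically to a neighbourhood of the closed left half-plane in the
Riemann sphere, including $\lambda=\infty$. We also assume that it can be continued
along every path avoiding a fixed compact polar subset of the right half-plane.
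Algebraic functions regular in the closed left half-plane and at infinity are the
basic example; only paths in the right half-plane matter.

Put $S(z)=\hat h(e^{-z})$. This function is analytic in $\Pi$ outside a compact set.
Inverting the Laplace transform, we see that \eqref{eq:hs} and \eqref{eq:form} hold
with the functional $s$ given by \eqref{eq:contour}. There is now a choice of the
carrier, and it is made by the following result of H.~Stahl \cite{St}; see also
\cite[Theorem~S]{BSY1} and \cite[Section~2]{BSY2}.

\begin{theorem}[Stahl]\label{stahl}
Consider the compact sets $K\subset\Pi$ with connected complement such that $S$ has
a single-valued analytic continuation to $\Pi\setminus K$. Among those of minimal
Green capacity there is a unique smallest one. Outside a compact polar subset $P$,
this set $K$ is locally an analytic arc, and the two one-sided normal derivatives
of $g_K$ on $K\setminus P$ are equal.
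\end{theorem}

Since $S=S^*$, the uniqueness implies that $K$ is symmetric. We may suppose that $P$
is symmetric and contains all points of $K$ that belong to the exceptional polar
set. Then $S$ continues analytically across $K\setminus P$ from each side. By the
minimality of $K$, the jump of $S$ has only isolated zeros on $K\setminus P$. On the
real arcs of $K$ we put $s_{\ac}(x)=-\pi^{-1}\Im S(x+i0)$.

\medskip

{\bf 6.2.}
For finite rank operators, a pair of non-real poles contributes equally to $N_+$
and $N_-$ \cite{Y2}. The next theorem extends this rule to branch cuts.

\begin{theorem}\label{complex}
Under the assumptions of subs.~{\rm6.1},
\[
\lim_{\eps\to0}\frac{n_\pm(\eps)}{|\ln\eps|}
=\omega_K\big(\{x\in K\cap\R:\pm s_{\ac}(x)>0\}\big)
+\tfrac12\,\omega_K(K\setminus\R).
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $k_\pm$. An analytic arc either lies in $\R$ or meets
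$\R$ at isolated points, and $\omega_K$ does not charge polar sets. Hence
$k_++k_-=\omega_K(K)$. For the same reason, there are symmetric systems
$\Gamma\subset K\setminus P$ of real and non-real arcs, as in Assumption~\ref{arcs},
with $\omega_K(K\setminus\Gamma)$ arbitrarily small. Let us verify (a)--(c).

Near an arc, consider the function equal to $g_K$ on one side and to $-g_K$ on the
other. It is harmonic, because the normal derivatives are equal. Since $g_K>0$ in
the domain $\Pi\setminus K$, Hopf's lemma shows that its gradient does not vanish on
the arc. So it is the imaginary part of a function $\zeta$ that is real and strictly
monotone along the arc, and univalent near it. Defining $\zeta$ near the conjugate
arc by $\zeta=\zeta^*$, we obtain (a).

Orient the arcs and put $d\sigma=(2\pi i)^{-1}(S_{\rm right}-S_{\rm left})\,dz$ on
$\Gamma$. Then $\sigma'\neq0$ almost everywhere, and $\sigma'=s_{\ac}$ on real arcs.
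The function $S(z)-\int_\Gamma(z-a)^{-1}d\sigma(a)$ has no jump at interior points of
the arcs of $\Gamma$. It represents $s-\sigma$ in the sense of \eqref{eq:contour},
which proves (b).

By Evans' theorem, there is a Green potential $p\ge0$ that is harmonic outside $P$
and equals $+\infty$ on $P$. Choose $t>0$ so that $tp\le\beta/2$ on $D$. The
subharmonic function $g_K-\beta/2-tp$ is negative on $K$ and hence, by upper
semicontinuity, near $K$. Its positive part satisfies (c).

By Theorem~\ref{trial}, every $\gamma\in[0,k_\pm)$ is admissible for $(\pm s,K)$.
Proposition~\ref{scheme} now shows that the lower limit of $n_\pm(\eps)/L$ is at
least $k_\pm$ and the upper limit is at most $\omega_K(K)-k_\mp=k_\pm$.
\end{proof}

The minimality of the capacity was not used in this proof. It applies to any
symmetric cut with connected complement that has the local structure described in
Theorem~\ref{stahl} and on which the jump of $S$ has only isolated zeros.

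\section{Applications and examples}

{\bf 7.1.}
The Carleman kernel $t^{-1}$ has the sign-function $1$. Consider its perturbation
\[
h(t)=t^{-1}-\gamma e^{-t^r},\qquad0<r<1,\quad\gamma>0 .
\]
Here $s=1-\gamma I_r$, where
\[
I_r(x)=\frac1{2\pi r}\int_{-\infty}^\infty
\frac{\Gamma((1-i\xi)/r)}{\Gamma(1-i\xi)}\,e^{ix\xi}d\xi
\]
and $\Gamma(\cdot)$ is the gamma function. It was shown in \cite[Section~7]{Y1} that
the negative spectrum of $H$ is infinite as soon as $\gamma\max I_r>1$. The
integrand decays exponentially, so $I_r$ is real analytic and tends to zero at
infinity. Corollary~\ref{weyl} applies with $E=\R$ and gives
\[
\lim_{\eps\to0}\frac{n_-(\eps)}{|\ln\eps|}
=\frac1{\pi^2}\big|\{x:\gamma I_r(x)>1\}\big| .
\]

Similarly, let $h(t)=t^{-1}-\gamma t^ke^{-\alpha t}$, where $\alpha>0$ and $k>-1$ is
not an integer. Then $s(x)=1-\gamma_1(e^{-x}-\alpha)_+^{-k-1}$ with
$\gamma_1=\gamma/\Gamma(-k)$; for $k>0$ this distribution is not a measure. If
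$\gamma_1>0$, we find that
\[
\lim_{\eps\to0}\frac{n_-(\eps)}{|\ln\eps|}
=\frac1{\pi^2}\ln\big(1+\alpha^{-1}\gamma_1^{1/(k+1)}\big).
\]

\medskip

{\bf 7.2.}
Let
\[
h(t)=\int_\alpha^\beta e^{-t\lambda}w(\lambda)\,d\lambda,\qquad0<\alpha<\beta<\infty,
\]
where $w$ is any real integrable function that is nonzero almost everywhere. Put
$k=\alpha/\beta$, and let $\mathbf K(k)$ and $\mathbf K'(k)$ be the complete
elliptic integrals of the first kind. In the variable $\lambda=e^{-z}$, the
equilibrium potential is
\[
U=\frac\beta{\mathbf K(k)}\Re\int_0^\lambda
\frac{d\mu}{\sqrt{(\alpha^2-\mu^2)(\beta^2-\mu^2)}} .
\]
Therefore \eqref{eq:law} holds with
\begin{equation}\label{eq:ell}
\kappa_\pm=\frac\beta{2\pi\mathbf K(k)}\int_{\pm w>0}
\frac{d\lambda}{\sqrt{(\lambda^2-\alpha^2)(\beta^2-\lambda^2)}},\qquad
\kappa_++\kappa_-=\frac{\mathbf K'(k)}{2\pi\mathbf K(k)} .
\end{equation}

For the half-line $\lambda\ge\alpha$ we have
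$d\omega=\pi^{-2}(\lambda^2-\alpha^2)^{-1/2}d\lambda$. Take, for example,
\[
h(t)=t^{-1}(e^{-\beta t}-\gamma e^{-\alpha t}),\qquad0<\gamma<1 .
\]
Its sign-function equals $-\gamma$ for $\alpha<\lambda<\beta$ and $1-\gamma$ for
$\lambda>\beta$. Hence $\kappa_-=\pi^{-2}\operatorname{arccosh}(\beta/\alpha)$ for all
such $\gamma$. At $\gamma=1$ the support shrinks, and $\kappa_-$ jumps to
$\mathbf K'(k)/(2\pi\mathbf K(k))$, although the set $\{s<0\}$ does not change.

\medskip

{\bf 7.3.}
Finally, let $h(t)=e^{-t\cos\vartheta}J_0(t\sin\vartheta)$, where
$0<\vartheta<\pi/2$ and $J_0$ is the Bessel function. Then
$\hat h(\lambda)=(\lambda^2-2\lambda\cos\vartheta+1)^{-1/2}$. We take
$K=[-i\vartheta,i\vartheta]$; the normal derivatives of $g_K$ are equal because of
the symmetry $z\mapsto-\bar z$. An automorphism of $\Pi$ maps $K$ onto the interval
of subs.~7.2 with $k=(1-\sin\vartheta)/(1+\sin\vartheta)$. By Theorem~\ref{complex},
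the remark after it and \eqref{eq:ell}, for both signs
\[
\lim_{\eps\to0}\frac{n_\pm(\eps)}{|\ln\eps|}
=\frac{\mathbf K'(k)}{4\pi\mathbf K(k)} .
\]

\begin{thebibliography}{99}

\bibitem{AAK} V.~M.~Adamyan, D.~Z.~Arov and M.~G.~Krein, Analytic properties of
Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem,
Math. USSR Sb. {\bf15} (1971), 31--73.

\bibitem{AG} D.~H.~Armitage and S.~J.~Gardiner, {\it Classical potential theory},
Springer, 2001.

\bibitem{BSY1} L.~Baratchart, H.~Stahl and M.~Yattselev, Weighted extremal domains
and best rational approximation, Adv. Math. {\bf229} (2012), 357--407.

\bibitem{BSY2} L.~Baratchart, H.~Stahl and M.~Yattselev, $n$-th root optimal
rational approximants to functions with polar singular set, arXiv:2405.16308.

\bibitem{BY} L.~Baratchart and M.~Yattselev, Meromorphic approximants to complex
Cauchy transforms with polar singularities, arXiv:0806.4681.

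\bibitem{Be} M.~Benedicks, Positive harmonic functions vanishing on the boundary of
certain domains in $\R^n$, Ark. Mat. {\bf18} (1980), 53--72.

\bibitem{FM} S.~D.~Fisher and C.~A.~Micchelli, The $n$-width of sets of analytic
functions, Duke Math. J. {\bf47} (1980), 789--801.

\bibitem{GR} A.~A.~Gonchar and E.~A.~Rakhmanov, Equilibrium distributions and degree
of rational approximation of analytic functions, Math. USSR Sb. {\bf62} (1989),
305--348.

\bibitem{Ho} L.~H\"ormander, {\it An introduction to complex analysis in several
variables}, 3rd ed., North-Holland, 1990.

\bibitem{Pa} O.~G.~Parfenov, Estimates of the singular numbers of the Carleson
imbedding operator, Math. USSR Sb. {\bf59} (1988), 497--514.

\bibitem{PoR} A.~Poltoratski and C.~Remling, Reflectionless Herglotz functions and
Jacobi matrices, Comm. Math. Phys. {\bf288} (2009), 1007--1021.

\bibitem{PR} A.~Pushnitski and G.~Rozenblum, On the spectrum of Bargmann--Toeplitz
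operators with symbols of a variable sign, arXiv:0912.4486.

\bibitem{PY1} A.~Pushnitski and D.~Yafaev, Asymptotic behaviour of eigenvalues of
Hankel operators, arXiv:1412.2633.

\bibitem{PY2} A.~Pushnitski and D.~Yafaev, Spectral asymptotics for compact
self-adjoint Hankel operators, arXiv:1601.01134.

\bibitem{ST} E.~B.~Saff and V.~Totik, {\it Logarithmic potentials with external
fields}, Springer, 1997.

\bibitem{So} A.~V.~Sobolev, The Efimov effect. Discrete spectrum asymptotics, Comm.
Math. Phys. {\bf156} (1993), 101--126.

\bibitem{St} H.~Stahl, Extremal domains associated with an analytic function I, II;
The structure of extremal domains associated with an analytic function, Complex
Variables Theory Appl. {\bf4} (1985), 311--324, 325--338, 339--354.

\bibitem{StT} H.~Stahl and V.~Totik, {\it General orthogonal polynomials}, Cambridge
Univ. Press, 1992.

\bibitem{Ti} G.~Tian, On a set of polarized K\"ahler metrics on algebraic manifolds,
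J. Differential Geom. {\bf32} (1990), 99--130.

\bibitem{W1} H.~Widom, Asymptotic behavior of the eigenvalues of certain integral
equations. II, Arch. Rational Mech. Anal. {\bf17} (1964), 215--229.

\bibitem{W2} H.~Widom, Hankel matrices, Trans. Amer. Math. Soc. {\bf121} (1966),
1--35.

\bibitem{Y1} D.~R.~Yafaev, Criteria for Hankel operators to be sign-definite,
arXiv:1303.4040.

\bibitem{Y2} D.~R.~Yafaev, On finite rank Hankel operators, arXiv:1304.2677.

\bibitem{Y3} D.~R.~Yafaev, Quasi-diagonalization of Hankel operators,
arXiv:1403.3941.

\bibitem{Y4} D.~R.~Yafaev, Quasi-Carleman operators and their spectral properties,
arXiv:1404.6742.

\end{thebibliography}

\end{document}
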